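# Smooth structures on 4-manifolds with cyclic fundamental group of even order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every closed oriented topological 4-manifold with cyclic fundamental group of even order and odd intersection form has either no smooth structure or infinitely many. There is no restriction on the Betti numbers. In particular, for every $k\ge1$ there are infinitely many irreducible fake projective planes with fundamental group $\mathbb Z_{4k}$.

## 1. Introduction

Let $L_n$ be the spun lens space, a rational homology 4-sphere with fundamental group $\mathbb Z_n$, and put
$$R_{a,b}(n)=L_n\,\#\,a\,\mathbb{CP}^2\,\#\,b\,\overline{\mathbb{CP}}{}^2 .$$
By [HK, Theorem C] and [D], a closed oriented smooth 4-manifold with $\pi_1=\mathbb Z_n$ and odd intersection form is homeomorphic to $R_{a,b}(n)$, where $(a,b)=(b_2^+,b_2^-)\neq(0,0)$. For these groups the form is odd exactly when the universal cover is non-spin (see [BSS, §2.1]).

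**Previous results.**

- For $n\equiv2\pmod 4$, Baykur, Stipsicz and Szabó [BSS] found infinitely many smooth structures on $R_{a,b}(n)$ unless $a=b\le7$. They asked whether every smoothable closed oriented 4-manifold with finite cyclic fundamental group has infinitely many.
- For $4\mid n$, Ladu and Tagliente [LT] proved this for $R_{a,b}(n)$ when $\min(a,b)\ge15$. Symplectic constructions give further cases with $a$ or $b$ odd [To, APSY].
- Baykur [Ba] recently constructed exotic copies of $\#_3(\mathbb{CP}^2\#\overline{\mathbb{CP}}{}^2)$. He extended the construction to signature zero manifolds with finite cyclic fundamental groups, including examples with $\pi_1=\mathbb Z_2$ and $b_2^+=b_2^-=1$.
- Exotic definite manifolds were known for $\mathbb Z_2$, $\mathbb Z_{4k+2}$ and $\mathbb Z_2\times\mathbb Z_2$ [LLP, SS, BSS, HNP].

**Theorem A.** *For every even $n\ge 2$ and every $(a,b)\ne(0,0)$, the manifold $R_{a,b}(n)$ admits infinitely many pairwise non-diffeomorphic smooth structures.*

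**Theorem B.** *If $4\mid n$, and either $a+b=1$ or $a=b\ge 1$, then infinitely many of these structures are irreducible.*

Theorem A removes the bound of [LT] entirely, as well as the seven exceptions of [BSS]. It answers the question of [BSS] for groups of even order and odd forms. Part of the indefinite range overlaps with the works above, notably [Ba]. To my knowledge, no exotic definite manifold with fundamental group $\mathbb Z_{4k}$ was known, nor any exotic $R_{1,1}(4k)$.

The main new tool is Proposition 2.2. It turns an involution with a fixed torus into a manifold with fundamental group $\mathbb Z_{4k}$, at no cost in Euler characteristic. Sections 3–5 construct the required involutions.

Detecting exotic quotients through their covers, and doubling along a surface, follow [LLP, SS, BSS]. Section 3 uses a surface of Akhmedov and Park [AP]. Section 5 is a variant of Baykur's model [Ba], the sum of $\Sigma_2\times\Sigma_2$ with $T^4$ along the diagonal. We use a different surface bundle and compute the fundamental group directly.

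### Quoted results

For closed $M$ with $b_2^+>1$, let $\|M\|=\sum_{\mathfrak s}|SW_M(\mathfrak s)|$. A family on which $\|\cdot\|$ is unbounded contains infinitely many diffeomorphism types.

**(T1)** A fibre sum of symplectic 4-manifolds along symplectic surfaces of equal genus and opposite squares is symplectic. This holds for any identification of the surfaces and any orientation-compatible gluing of their normal bundles, after multiplying one form by a nonzero constant. Disjoint Lagrangian tori that each pair to $1$ with a common homology class become symplectic after a perturbation of the form [G]. Luttinger surgery yields a symplectic manifold and does not change the form away from the torus [ADK].

**(T2)** If $(M,\omega)$ is symplectic and $b_2^+>1$, then $SW(\mathfrak s_\omega)=\pm1$. Moreover $SW(\mathfrak s_\omega+e)=0$ if $e\neq0$ and $e\cdot[\omega]=0$ [Ta1].

**(T3)** If $b_1(N)=b_2^+(N)=0$, then $\|M\#N\|\ge\|M\|$ [KMT].

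**(T4)** If $b_2^+>1$, knot surgery with a knot $K$ along a square-zero torus $R$ of infinite order in homology multiplies the Seiberg–Witten series by $\Delta_K(e^{2R})$ [FS]. For this generality see [Ta2] and [Ch, Theorem 3.1].

**(T5)** Let $\partial M=T^3$, and fix a spin$^c$ structure on $M$ that is trivial on $\partial M$. For the filling of $M$ by $T^2\times D^2$ along a primitive class $\ell\in H_1(T^3)$, sum the Seiberg–Witten invariants of all extensions. With suitable signs, this sum is linear in $\ell$ [MMS]. We use this only when $b_2^+>1$.

**(T6)** A symplectic sum along surfaces of positive genus is minimal if both summands are minimal. It is also minimal if neither summand is an $S^2$-bundle and neither surface complement contains an exceptional sphere [U]. Luttinger surgery preserves minimality [HL]. Simply connected minimal symplectic 4-manifolds are irreducible [HaK].

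## 2. From a fixed torus to the group $\mathbb Z_{4k}$

**Definition.** A *seed* $(X,\tau,C)$ is a closed connected symplectic 4-manifold $X$ with a smooth orientation-preserving involution $\tau$ such that:

1. the fixed set $C$ is a symplectic torus of square zero;
2. the meridian of $C$ is trivial in $\pi_1(X\setminus C)$;
3. $\pi_1(X\setminus C)$ is cyclic and generated by push-offs of loops on $C$.

No compatibility between $\tau$ and the form is required. The seed has *type* $(a,b)$ if $\chi(X)=2(2+a+b)$ and $\sigma(X)=2(a-b)$.

Write $\nu C=C\times D^2$ with $\tau=(\mathrm{id},-\mathrm{id})$. Let $\tilde A$ be the exterior of $C$ and let $A=\tilde A/\tau$. Choose a basis $\kappa,\lambda$ of $\pi_1(C)$ with $\lambda$ trivial in $\pi_1(\tilde A)$, and let $y$ be half of the meridian. Then $\kappa,\lambda,y$ is a basis of $\pi_1(\partial A)=\mathbb Z^3$. The group $\pi_1(A)$ is the quotient of this lattice by $\lambda$, $2y$ and some multiple of $\kappa$.

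**Lemma 2.1.** *Let $M=A\cup_{T^3}W$ be closed and oriented, with finite fundamental group in which $\kappa$ is trivial. Suppose the universal cover $\tilde M$ is symplectic with $b_2^+>1$, and the lifts of $R=C\times\mathrm{pt}\subset\partial A$ are isotopic to symplectic tori. Then there are manifolds $M_j\supset A$ with the same $\pi_1,\chi,\sigma$ as $M$ and with $\|\tilde M_j\|\to\infty$.*

*Proof.* Push $R$ slightly into $W$. Do knot surgery on it with the connected sum $K_j$ of $j$ figure-eight knots, gluing the knot meridian to $\lambda$. Since $\lambda$ dies in $A$, the knot group dies. So does the longitude, which is glued to the meridian of $R$. Hence $\pi_1(M_j)=\pi_1(M)$.

The cover $\tilde M_j$ is obtained by knot surgery on all the lifts $R_i$ of $R$. By (T4),
$$SW_{\tilde M_j}=\pm SW_{\tilde M}\cdot\prod_i\bigl(3-e^{2R_i}-e^{-2R_i}\bigr)^j ,$$
and $SW_{\tilde M}\ne0$ by (T2). At a generic unitary character of $H_2(\tilde M)$, the first factor is nonzero and each bracket exceeds $1$. The absolute value at such a character is at most $\|\tilde M_j\|$. ∎

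**Proposition 2.2.** *Given a seed of type $(a,b)$ and $k\ge1$, there are closed oriented manifolds $M_j$ with $\pi_1=\mathbb Z_{4k}$ and $(b_2^+,b_2^-)=(a,b)$, whose universal covers contain $\tilde A$ and satisfy $\|\tilde M_j\|\to\infty$. If $X$ is minimal, the $M_j$ are irreducible.*

*Proof.* **The piece $W$.** A Möbius band minus a disc has free fundamental group $\langle s,q\rangle$. Here $s$ is the core, and the boundary circles are $q$ and $r=s^2q^{-1}$. Over this surface take the $T^2$-bundle with fibre group $\Lambda=\mathbb Ze_1\oplus\mathbb Ze_2$ in which $s$ exchanges $e_1,e_2$ and $q$ acts trivially. The total space is orientable.

Fill the boundary component over $q$ with $T^2\times D^2$ along $kq-e_1$, and call the result $W$. Form $M=A\cup W$ by the identification
$$r=\lambda,\qquad e_1=y-k\lambda,\qquad e_2=y-k\lambda+\kappa .$$

**The group.** The group $\pi_1(M)$ is the quotient of $\pi_1(W)$ by $\lambda$, $2y$ and a multiple of $\kappa$. Killing $\lambda=r$ gives
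$$q=s^2,\qquad e_1=s^{2k},\qquad e_2=se_1s^{-1}=e_1 .$$
This leaves the infinite cyclic group $\langle s\rangle$, in which $\kappa=1$ and $y=s^{2k}$. Hence $\pi_1(M)=\mathbb Z_{4k}$. The universal cover $\tilde M$ is the union of a connected cover $\tilde W$ of $W$ and $2k$ copies of $\tilde A$.

**The cover is symplectic.** Fill each boundary component of $\tilde W$ along the meridian $2y=2(kr+e_1)$, obtaining a closed manifold $V$. Then $\tilde M$ is a fibre sum of $V$ with $2k$ copies of $X$, along the cores of these fillings and the copies of $C$.

Let $W'\to W$ be the double cover that orients the base. It is covered by $\tilde W$. Fibrewise translation gives a $T^2$-action on the bundle part of $W'$. Such an action extends locally freely over any filling whose slope is not in $\Lambda\otimes\mathbb R$, and the core is then an orbit. So, after passing to a covering torus, $V$ carries a locally free $T^2$-action for which the cores are orbits.

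We have $H_1(W';\mathbb R)=(\Lambda\otimes\mathbb R)\oplus\mathbb R[s^2]$, and in this group $kr+e_1=k[s^2]$. The deck transformation fixes $[s^2]$. Therefore the projection to $\Lambda\otimes\mathbb R$ kills the filling slopes on both boundary components of $W'$. Pulling it back to $\tilde W$ shows that $H^1(V;\mathbb R)$ surjects onto the first cohomology of an orbit.

Let $\xi_1,\xi_2$ generate the action. Averaging gives closed invariant 1-forms $\theta_1,\theta_2$ with $\theta_i(\xi_j)=\delta_{ij}$. For an invariant positive volume form $\mathrm{vol}$, put
$$\omega=\theta_1\wedge\theta_2+\iota_{\xi_2}\iota_{\xi_1}\mathrm{vol}.$$
This form is closed, satisfies $\omega^2=2\,\mathrm{vol}$, and makes every orbit symplectic. By (T1), $\tilde M$ is symplectic.

A nowhere-zero generator of a circle action gives $\chi(V)=\sigma(V)=0$. Thus $\chi(M)=\chi(X)/2$ and $\sigma(M)=\sigma(X)/2$. Also $b_2^+(\tilde M)=4k(a+1)-1>1$. Lemma 2.1 now provides the $M_j$.

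**Irreducibility.** On the universal cover of $V$ the form $\theta_1$ is exact, so the flow of $\xi_1$ displaces every compact set. Hence embedded spheres in $V$ have square zero, and $V$ is minimal.

Since $K_j$ is fibred, $\tilde M_j$ is an iterated symplectic sum of $V$, copies of $X$, and copies of the aspherical manifold $S^1\times S^3_0(K_j)$. If $X$ is minimal, $\tilde M_j$ is irreducible by (T6). In any connected sum decomposition of $M_j$ one summand is simply connected. It appears $4k$ times in $\tilde M_j$, so it is a homotopy sphere. ∎

## 3. A seed of type $(0,1)$

### Doubling

Let $T_1,T_2$ be copies of $\mathbb R^2/\mathbb Z^2$, with the involutions $(\xi,\eta)\mapsto(\xi,-\eta)$ and $(\xi,\eta)\mapsto(\eta,\xi)$ respectively. Take their equivariant connected sum at a point of $\{\eta=\frac12\}\subset T_1$ and a point of the diagonal of $T_2$. This gives a genus two surface $\Sigma$ with an orientation-reversing involution $\psi$. Its fixed set consists of $c=\{\eta=0\}\subset T_1$ and one other circle $c'$.

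The coordinate circles give a basis $c,d,u,v$ of $H_1(\Sigma)$ with $c\cdot d=u\cdot v=1$ and
$$\psi c=c,\qquad \psi d=-d,\qquad \psi u=v,\qquad \psi v=u .$$
The curve $d$ meets each of $c,c'$ once, and $u$ meets $c'$ once. Another symplectic basis is $(u+c,\ d;\ u,\ v-d)$.

Define $f_0,f_1:\Sigma\to S^1$ as follows. Put $f_0\equiv1$. Let $f_1$ be $e^{2\pi i\eta}$ on $T_1$, symmetrically flattened to $-1$ near $\eta=\frac12$, and let it be $-1$ on $T_2$. Then $\Phi_i(\sigma,\zeta)=(\psi\sigma,f_i(\sigma)\zeta)$ is an involution of $\Sigma\times S^1$.

Suppose $\Sigma$ is a square-zero symplectic surface in a closed symplectic manifold $Z$, with exterior $Z^\circ$. Put
$$D_i(Z)=Z^\circ\cup_{\Phi_i}Z^\circ .$$
This is a symplectic sum of $(Z,\omega)$ and $(Z,-\omega)$, in which the rim tori $C=c\times S^1$ and $C'=c'\times S^1$ may be taken Lagrangian. Exchanging the halves is an orientation-preserving involution. Its fixed set is $C\cup C'$ for $i=0$, and $C$ for $i=1$.

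$(*)$ If $d$ and the meridian of $\Sigma$ are null-homologous in $Z^\circ$, then some closed surface meets each of $C,C'$ once. By (T1), both tori can then be made symplectic.

**Proposition 3.1.** *There is a minimal seed of type $(0,1)$.*

*Proof.* Let $Z_0$ be the $T^2$-bundle over $T^2$ whose monodromies along the base generators $x,z$ are $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ and the identity. It is symplectic, with a square-zero symplectic section $S$. Let $a,b$ be the standard basis of the fibre group. The endomorphism $x-1$ of this group is invertible, and $b$ generates it as a $\mathbb Z[x^{\pm1}]$-module.

In a neighbourhood $D^2\times T^2$ of a fibre, take the braided symplectic torus
$$B_0=\{(\zeta,\xi,\eta):\zeta^2=\epsilon e^{2\pi i\xi}\}.$$
It meets $S$ positively in two points. As in [AP], smooth one point and blow up the other. This gives a square-zero symplectic surface of genus two in $Z=Z_0\#\overline{\mathbb{CP}}{}^2$.

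Identify this surface with $\Sigma$ so that:

- $u+c$ and $d$ span the homology of the handle coming from $B_0$;
- a simple curve of class $u+c$ that is disjoint from $c$ is the curve $b\subset B_0$;
- $(u,v-d)=(\pm z,\pm x)$ on the handle coming from $S$.

Let $\mu$ be the meridian. *We claim that $\langle\mu\rangle$ is normal in $\pi_1(Z^\circ)$.* The group $\pi_1(Z_0\setminus(S\cup B_0))$ is generated by $a,b,x,z$ and two meridians $m_1,m_2$ of $B_0$. The elements $x,z,m_1,m_2$ lie on the normal circle bundle of $S$, so they commute with its meridian $\mu=[a,b]^{\pm1}$. The elements $a,b$ normalize $\langle m_1,m_2\rangle$, because $(D^2\times T^2)\setminus(S\cup B_0)$ fibres over a punctured torus with fibre a twice-punctured disc. The smoothing and the blow-up add the relations $m_1=\mu$ and $m_2=\mu^{-1}$, and no generators. This proves the claim, and $\pi_1(Z^\circ)/\langle\mu\rangle=\pi_1(Z_0)$.

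The image of $\pi_1(\Sigma\setminus c)$ in $\pi_1(Z_0)$ surjects onto $H_1(Z_0)=\langle x,z\rangle$ and contains a conjugate of $b$. It is therefore the whole group. Hence $\pi_1((\Sigma\setminus c)\times S^1)\to\pi_1(Z^\circ)$ is onto. Put $X=D_1(Z)$. By van Kampen's theorem, $\Gamma=\pi_1(X\setminus C)$ is a quotient of $\pi_1(Z^\circ)$.

The abelianization of $\Gamma/\langle\mu\rangle$ is generated by $c,u,v$, with $u+c=v+c=0$. So it is generated by $c$. The commutator subgroup of $\Gamma/\langle\mu\rangle$ is the image of the fibre group. The element $c$ acts trivially on it, since $c=\pm z$ in $H_1(Z_0)$. Thus $x$ acts trivially too, and the fibre group dies in $\Gamma/\langle\mu\rangle$.

It follows that $a,b\in\langle\mu\rangle$ in $\Gamma$. Hence $\mu=[a,b]^{\pm1}=1$ and $\Gamma=\langle c\rangle$. By $(*)$, $C$ can be made symplectic and its meridian is null-homologous, hence trivial in $\Gamma$. We have $\chi(X)=6$ and $\sigma(X)=-2$.

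Since $Z_0$ is aspherical, every exceptional sphere in $Z$ lies in the blow-up class up to sign, and so meets $\Sigma$. By (T6), $X$ is minimal. ∎

## 4. Increasing the type

**Proposition 4.1.** *Let $(X,\tau,C)$ be a seed of type $(a,b)$. There are symplectic manifolds $X_0,X_1$ containing $\tilde A$, with $\chi=\chi(X)+4$ and $\sigma=\sigma(X)$, such that:*

1. *$X_0$ is a seed of type $(a+1,b+1)$ whose fixed torus misses $\tilde A$, and $X_0$ is minimal if $X$ is;*
2. *$X_1$ is simply connected and has a free involution extending $\tau|_{\tilde A}$.*

*Proof.* Choose a simple curve $e\subset\Sigma$ of class $v-d$ meeting $c$ once, and a parallel copy $e'$. In their complement choose simple curves $g_1,g_2$ of classes $u+c,d$ that meet each other once. Let $p,q$ be the standard curves on $T^2$, and let $p_1,p_2$ be parallel to $p$. Obtain $Z$ from $\Sigma\times T^2$ by four Luttinger surgeries with coefficient one:
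$$e\times q\ \text{ along }q,\qquad e'\times p\ \text{ along }p,\qquad g_i\times p_i\ \text{ along }g_i\quad(i=1,2).$$
Use the surface $\Sigma\times\{o\}$, where $o$ lies off all these curves.

Each surgery torus has a dual torus that meets it once and misses the other three. For $e\times q$ take $c\times p^*$, where $p^*$ is parallel to $p$ and passes near $o$. For the others take $g\times q^*$, where $q^*$ is parallel to $q$ and $g$ meets $e'\cup g_1\cup g_2$ in a single point. So the meridians are null-homologous, $d=[g_2]$ vanishes in $H_1(Z^\circ)$, and $(*)$ applies.

Let $X_i$ be the equivariant symplectic sum of $X$ and $D_i(Z)$ along their tori $C$, with $\lambda$ identified with $c$. The fixed set is $C'$ for $i=0$ and empty for $i=1$. We have $\chi(D_i(Z))=4$ and $\sigma(D_i(Z))=0$, and minimality follows from (T6). It remains to prove that $\Gamma=\pi_1(X_i\setminus C')$ is trivial.

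By the seed conditions, $\Gamma$ is a quotient of $\pi_1(D_i(Z)\setminus C')$ in which $c$ dies. Work in either half. The punctured torus $c\times p^*$ expresses the meridian of $e\times q$ as a commutator with $c$. So this meridian dies, and the surgery relation kills $q$.

As $\Sigma\setminus(e'\cup g_1\cup g_2)$ is connected, the loops $q^*$ on the other three dual tori also die. Hence the other three meridians die, and so do $p,g_1,g_2$. The image of each half in $\Gamma$ is therefore a quotient of
$$\pi_1(\Sigma)/\langle\!\langle g_1,g_2,c\rangle\!\rangle=H_1(\Sigma)/\langle c,d,u\rangle=\mathbb Zv .$$

One of the classes $u\pm d$ is represented by a loop in $\Sigma\setminus c'$. This loop is trivial on one half. On the other half it has class $v\mp d$, which generates. By symmetry both halves have trivial image, so $\Gamma=1$. ∎

## 5. A non-spin seed of type $(1,1)$

**Proposition 5.1.** *There is a minimal seed $(X,\tau,C)$ of type $(1,1)$ with $X\setminus C$ non-spin. Moreover, $C$ is Lagrangian for some symplectic form on $X$.*

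We construct $X$ as a sum of two manifolds $B$ and $E'$ along surfaces of genus two.

### 5.1. The first summand

Let $T=\mathbb C/(\mathbb Z+i\mathbb Z)$. On $T\times T$, the anti-symplectic involution $\tau(z,w)=(\bar w,\bar z)$ fixes the Lagrangian torus $C=\{w=\bar z\}$.

Let $\rho$ be a non-increasing cutoff function, equal to $1$ near $0$ and positive exactly on $[0,\frac1{20})$. Smooth $T\times0\cup0\times T$ by replacing it in the bidisc $|z|,|w|<\frac1{10}$ with
$$zw=-\epsilon\,\rho(|z|)\rho(|w|).$$
For small $\epsilon>0$ this gives a $\tau$-invariant symplectic surface $\Theta$ of genus two and square $2$, disjoint from $C$. It contains the simple closed curves
$$\alpha=\Theta\cap\{\operatorname{Im}z=\operatorname{Im}w=0\},\qquad \beta=\Theta\cap\{\operatorname{Re}z=\operatorname{Re}w=0\},$$
$$A_1=\{\operatorname{Im}z=\tfrac12\}\times0,\quad A_2=\tau A_1,\qquad b_1=\{\operatorname{Re}z=\tfrac12\}\times0,\quad b_2=\tau b_1 .$$
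The curves $A_1,A_2,\alpha$ cut $\Theta$ into two pairs of pants, which $\tau$ exchanges. On the neck, $w$ is a negative multiple of $\bar z$. Hence $\Theta\cap\{\operatorname{Re}z=\operatorname{Re}w\}=\beta$.

Do Luttinger surgery with coefficient one on $\{\operatorname{Re}z=\frac13,\ \operatorname{Re}w=\frac23\}$ in the direction $b_1$, and do the $\tau$-image of this surgery. Call the result $B$. It inherits $\tau$, $\Theta$ and $C$. The map $(\operatorname{Re}z,\operatorname{Re}w)$ extends to a principal $T^2$-bundle $B\to T^2$.

**Lemma 5.2.**

(a) *The image of $\pi_1(\Theta\setminus\beta)$ in $\pi_1(B\setminus C)$ is abelian.*

(b) *The group $\pi_1(B\setminus C)/\langle\!\langle A_1,A_2\rangle\!\rangle$ is cyclic, generated by a push-off of a loop on $C$. The meridian of $C$ is trivial in it.*

(c) *Let $p$ bound a regular neighbourhood of $\alpha\cup b_1$ in $\Theta$. Call a normal push-off of $p$ balanced if it has equal relative Euler numbers on the two sides of $p$. The balanced push-off is null-homotopic in $B\setminus(\Theta\cup C)$.*

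*Proof.* (a) The set $\{\operatorname{Re}z\ne\operatorname{Re}w\}$ contains $\Theta\setminus\beta$ and misses $C$. It is a principal $T^2$-bundle over an annulus, so its fundamental group is $\mathbb Z^3=\langle\alpha,b_1,b_2\rangle$.

(b) The complement of $C$ in the 3-torus $\{\operatorname{Re}z=\operatorname{Re}w\}$ is connected, and $A_1$ crosses it once. So $\pi_1(B\setminus C)$ is generated by this $\mathbb Z^3$ and $A_1$, and the quotient in (b) is abelian.

The torus $\{\operatorname{Re}z=\operatorname{Im}w=\frac12\}$ misses the surgeries and meets $C$ once, so the meridian dies. The diagonal $\kappa\subset C$ cuts the square $\{z,w\in[0,1]\}$ into two triangles, each meeting one surgery torus once. Hence in $H_1(B)$,
$$\kappa=A_1+A_2\pm b_1=A_1+A_2\pm b_2 .$$
Since also $\alpha=A_1+A_2$, the quotient is generated by $\kappa$.

(c) Consider the embedded torus
$$\mathcal T=\{(z+is,w):(z,w)\in\alpha,\ s\in\mathbb R/\mathbb Z\}.$$
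It misses $C$ and the surgery tori. By the equation of $\Theta$, it meets $\Theta$ exactly in $\alpha\cup\mathbb A$, where $\mathbb A=\{\frac1{20}\le\operatorname{Re}z\le\frac{19}{20}\}\times0$ is an annulus with core $b_1$.

Let $\mathcal T_0\subset\mathcal T$ and $\Theta_0\subset\Theta$ be regular neighbourhoods of $\alpha\cup\mathbb A$, with $\mathcal T_0$ very thin. Both are one-holed tori, and $\partial\mathcal T_0$ bounds a disc in $\mathcal T\setminus\Theta$.

The normal projection $\mathcal T_0\to\Theta_0$ is the identity on $\alpha\cup\mathbb A$. So it takes $\partial\mathcal T_0=[\alpha,b_1]$ to a loop homotopic to $p$. Lifting this homotopy to the normal circle bundle moves $\partial\mathcal T_0$ to a push-off of $p$. Its relative Euler number over $\Theta_0$ is $\mathcal T\cdot\Theta$, where $\mathcal T$ is oriented like $\mathbb A$. This number is $\mathcal T\cdot(T\times 0)+\mathcal T\cdot(0\times T)=0+1$. Since $\Theta^2=2$, the push-off is balanced. ∎

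### 5.2. The second summand

We use fresh notation for curves. Write a genus two surface as a union of two pairs of pants, $\Sigma=\Pi\cup\Pi'$. Orient their common boundary curves $a_1,a_2,a_3$ as $\partial\Pi$. Let $S=\Pi\cup_{a_1}\Pi'$ be $\Sigma$ cut along $a_2$ and $a_3$. Make the following choices.

- $\ell$ is a simple arc from $a_3$ through $\Pi$ to $a_1$, and then through $\Pi'$ to $a_2$.
- $\Omega\subset S$ is a regular neighbourhood of $\ell$ and the two boundary circles it joins. It is a pair of pants with boundary $a_3$, $a_2$ and a third curve $p$.
- $q\subset\Sigma\setminus a_3$ is a simple curve meeting each of $p,a_2$ once.
- $\Sigma_1$ is a regular neighbourhood of $p\cup q$, and $\Sigma_2\supset a_3$ is the complementary one-holed torus. Their common boundary $\delta$ meets $\Omega$ in one arc, which separates $p$ from $a_3$.
- $\gamma\subset\Sigma_2\setminus\Omega$ is a parallel copy of $a_3$ on the $\Pi'$ side.

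In homology put $x=a_3$, and orient $p$ so that $a_2=x-p$. Then $a_1=p-2x$.

On each $\Sigma_i$ take the involution $(\xi,\eta)\mapsto(\eta,\xi)$ of $\mathbb R^2/\mathbb Z^2$ minus a disc about $0$. Choose the coordinates so that it exchanges $p$ and $q$ on $\Sigma_1$, and so that $a_3=\{\eta=\xi+\frac12\}$ on $\Sigma_2$. These glue to an orientation-reversing involution $Y$ of $\Sigma$. It rotates $a_3$ by a half-turn and exchanges the two sides of $a_3$. For a suitable $s\in H_1(\Sigma_2)$ with $x\cdot s=p\cdot q$,
$$Yp=q,\qquad Yq=p,\qquad Yx=x,\qquad Ys=x-s.\tag{1}$$

Let $H$ be an orientation-reversing diffeomorphism of $\Sigma$ that exchanges $\Pi,\Pi'$ and sends $a_3\mapsto a_2\mapsto a_1\mapsto a_3$. Twists about the $a_j$ generate all symplectic automorphisms of $H_1(\Sigma)$ fixing $x$ and $p$. After composing with such twists we may therefore assume
$$Hx=x-p,\qquad Hp=3x-2p,\qquad Hq=-q-s,\qquad Hs=3q+2s,\tag{2}$$
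since (2) reverses the intersection form.

Glue two copies $(\Pi\times\Sigma)^\pm$ by
$$(\xi,\zeta)^\pm\sim(H\xi,H\zeta)^\mp\quad(\xi\in a_2),\qquad(\xi,\zeta)^+\sim(Y\xi,Y\zeta)^-\quad(\xi\in a_3).$$
The result is a $\Sigma$-bundle $E$ over a genus two surface $P=\Pi^+\cup\Pi^-$. It has $\chi=4$, and $\sigma=0$ by Novikov additivity. Exchanging the copies is a free orientation-preserving involution $\tau$.

The diagonals form an invariant section $\Delta$ with normal bundle $TP$, so $\Delta^2=-2$. Identifying $(\Pi\times\Sigma)^-$ with $\Pi'\times\Sigma$ by $H\times H$ gives a chart $S\times\Sigma\to E$ in which $\Delta$ is the diagonal. In this chart, the boundary curves $a_3$ and $a_2$ of $\Omega$ are the two sides of a single curve of $P$.

Choose an area form on $\Sigma$ that $Y$ reverses. By Moser's theorem, $H$ is isotopic to a map that also reverses it. This gives a closed fibrewise symplectic form on $E$, pulled back from $\Sigma$ near $a_1\times\Sigma$ and near its $\tau$-image. Add a large multiple of an area form on $P$. Then $E$ and $\Delta$ are symplectic, while $a_1\times\gamma$ and its $\tau$-image are Lagrangian tori disjoint from $\Delta$.

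Let $E'$ be the result of Luttinger surgery with coefficient one on $a_1\times\gamma$ in the direction $a_1$, together with the $\tau$-image of this surgery. Equivalently, we cut along $a_1\times\Sigma$ and reglue by a map that rotates the circle $a_1$ once as the $\Sigma$-coordinate crosses $\gamma$, and do the same at the $\tau$-image.

### 5.3. The sum

Identify $P$ with $\Theta$ equivariantly, sending the curves $a_1,a_2,a_3$ of $\Pi^+$ to $A_1,A_2,\alpha$. The curve $b_1$ crosses each of $\alpha,A_1$ once and misses $A_2$. So, after equivariant Dehn twisting about $A_1$ and $A_2$, we may assume that $p\subset S$ is the curve $p$ of Lemma 5.2(c).

The normal bundles of $\Delta$ and $\Theta$ descend to plane bundles over $P/\tau$ with $w_1=w_1(P/\tau)$. Such bundles are classified by their twisted Euler numbers, which here are $-1$ and $1$. We can therefore form an equivariant sum
$$X=E'\,\#_{\Delta=\Theta}\,B .$$
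It is symplectic, with $\chi=8$ and $\sigma=0$, and its fixed set is the Lagrangian torus $C$. Since $E$ and $T\times T$ are aspherical, $X$ is minimal by (T6).

Let $\Gamma=\pi_1(X\setminus C)$, a subgroup of index two in $\mathcal G=\pi_1((X\setminus C)/\tau)$. Let $t$ be the meridian of $\Delta$.

**Lemma 5.3.** *The element $t$ is trivial in $\Gamma$.*

*Proof.* Work in the chart $S\times\Sigma$. Let $\xi\in\Omega$, and let $U\subset\Sigma$ be a connected subsurface with $\xi$ in its interior. Write $G_\xi(U)\subset\Gamma$ for the image of $\pi_1(\{\xi\}\times(U\setminus\xi))$. It is based on $\partial\nu\Delta$ next to $(\xi,\xi)$, and it contains $t$.

As $\xi$ moves, we carry the base point along $\partial\nu\Delta$. This preserves $t$. It also preserves $G_\xi(U)$ if $\xi$ stays inside $U$ and $U$ misses $\gamma$. Let $\hat\Omega$ be a slight enlargement of $\Omega$ that misses $\gamma$, and put $\Lambda=G_\xi(\hat\Omega)$. Let $\xi_0\in a_3$ and $\xi_1\in a_2$ be the ends of $\ell$.

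*Step 1: relations over $p$.* Let $\xi\in p$ and $U=\Sigma\setminus(p\cup\gamma)$. Then $p\times U\subset X\setminus C$ has fundamental group $\langle e\rangle\times\pi_1(U)$, where $e=p\times\mathrm{pt}$. Let $p^\pm\subset U$ be the parallels of $p$ on its two sides.

The loops $ep^\pm$ are push-offs of $p\subset\Delta$ with relative Euler number $-1$ on each side, since each side has Euler characteristic $-1$. They are balanced, hence trivial by Lemma 5.2(c). So all conjugates of $p^+$ and $p^-$ in $\pi_1(U)$ have the same image $e^{-1}$, which centralizes the image of $\pi_1(U)$. This has two consequences.

- The loop $\{\xi\}\times\delta$ is null-homotopic, because $\delta,p^+,p^-$ bound a pair of pants in $U$.
- The image of $\pi_1(\operatorname{int}\Omega)$ is abelian. So $\Lambda$ is generated by $t$ and an abelian subgroup.

*Step 2: transport to $\xi_0$.* Move $\xi$ inside $\Omega$ from $p$ to $\xi_0$, along a simple path that crosses $\delta$ once. Push the null-homotopic loop ahead of $\xi$ by a finger move. In the fibre over $\xi_0$, the new loop bounds the one-holed torus obtained by deleting the finger from $\Sigma_2$. Hence:

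- $G_{\xi_0}(\Sigma_2)$ is generated by $t$ and an abelian group containing $x^-$, the parallel of $a_3$ on the $\Pi'$ side;
- the original loop $\delta$, based along the finger, equals $t^{\pm1}$.

*Step 3: $\Lambda$ is abelian.* Let $x^+$ be the parallel of $a_3$ on the $\Pi$ side. The torus $a_3\times\delta$ shows that the horizontal loop $e_3=a_3\times\mathrm{pt}$, based at the tip of the finger, commutes with $\delta=t^{\pm1}$. The loop $e_3x^+$ lies on $\partial\nu\Delta$, so it also commutes with $t$. Thus
$$J=G_{\xi_0}(\nu a_3)=\langle x^+,t\rangle=\langle x^+,x^-\rangle$$
is abelian.

The point $\xi_1$ lies on the same curve of $P$ as $\xi_0$, and the identification of the fibres carries $\nu a_2$ to $\nu a_3$. So $J'=G_{\xi_1}(\nu a_2)$ is abelian too. After transport along $\ell$, the groups $J$ and $J'$ generate $\Lambda$. Hence $t$ is central in $\Lambda$, and $\Lambda$ is abelian by Step 1.

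*Step 4: $J$ is central in $G_{\xi_0}(\Sigma)$.* Let $y\in\mathcal G$ be a loop in $\partial\nu\Delta/\tau$ lying over half of $a_3$. For $U\supset a_3$, conjugation by $y$ takes $G_{\xi_0}(U)$ to $G_{\xi_0}(YU)$. It also exchanges $x^+$ and $x^-$. So $G_{\xi_0}(Y\hat\Omega)$ is abelian.

It follows that $x^-$ centralizes each of
$$G_{\xi_0}(\Sigma_2),\qquad G_{\xi_0}(\hat\Omega),\qquad G_{\xi_0}(Y\hat\Omega).$$
These three groups generate $G_{\xi_0}(\Sigma)$. Indeed, $\hat\Omega$ and $Y\hat\Omega$ meet $\Sigma_2$ in connected sets, and they supply the generators $p$ and $q$ of $\pi_1(\Sigma_1)$. So $x^-$ is central in $G_{\xi_0}(\Sigma)$. Conjugating by $y$, so is $x^+$.

*Step 5.* As in Step 3, the same conclusion holds at $\xi_1$: the group $J'$ is central in $G_{\xi_1}(\Sigma)$. After transport along $\ell$, both fibre groups contain $G_{\xi_0}(\Sigma\setminus\gamma)$. So $\Lambda=\langle J,J'\rangle$ centralizes this group. In particular $p$ commutes with $q$, both based along the finger. By Step 2, $t^{\pm1}=\delta=[p,q]^{\pm1}=1$. ∎

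**Lemma 5.4.** *The group $\Gamma$ is cyclic, generated by a push-off of a loop on $C$, and the meridian of $C$ is trivial in it.*

*Proof.* By Lemma 5.3 there are homomorphisms to $\mathcal G$ from $\pi_1(E'/\tau)$ and $\pi_1((B\setminus C)/\tau)$. They agree on $\pi_1(P/\tau)$, and their images generate $\mathcal G$. The first image is generated by:

- the image $F$ of $\pi_1(\Sigma)$;
- the horizontal loops $e_j=a_j\times\mathrm{pt}$ in $\Pi\times\Sigma$, which centralize $F$;
- two loops $h,y$ in the section $P/\tau$, realizing the gluings by $H$ and $Y$.

The boundary loops of the section over $\Pi$ are $u_j=e_ja_j$. Their product, in a suitable order, is $1$. We have $hu_2h^{-1}=u_1$ and $y^2=u_3$. Conjugation by $y$ acts on $F$ by $Y$. By the regluing description of the surgery,
$$he_2h^{-1}=e_1,\qquad hfh^{-1}=H(f)\,e_1^{\pm Hf\cdot\gamma}\quad(f\in F).\tag{3}$$

The curve $\beta$ meets $\Pi$ in one arc from $a_1$ to $a_2$. Choose all base paths to avoid this arc. Then $y^2,h^2,hy$ lie in $\pi_1(\Theta\setminus\beta)$, so they commute by Lemma 5.2(a). Therefore
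$$[u_3,h]=1,\qquad[h^2,y]=1.\tag{4}$$

By Step 4 above, $x$ is central in $F$. By (3), so is $Hx=a_2$. Hence $p$ and $q=Yp$ are central, and $F$ is abelian.

Now $u_3$ centralizes $F$, and by (4) it also centralizes $hFh^{-1}$. By (3) it commutes with $e_1$. So $N=\langle F,e_1,e_2,e_3\rangle$ is abelian, and $h$ normalizes it.

Write $N$ additively, with $h$ acting by conjugation. For $e=\pm e_1$, formulas (2) and (3) give
$$hx=x-p,\quad hp=3x-2p,\quad hq=-q-s-e,\quad hs=3q+2s+2e .$$
On $N_0=\langle p,x\rangle$ we have $1+h+h^2=0$. We now make five deductions.

1. Since $yx=x$ and $h^2x=p-2x$, the relation $[h^2,y]=1$ gives $q=p$.
2. Since $h(2q+s)=q$, we get $2p+s=h^{-1}p=p-3x$. Thus $s=-p-3x$ and $F=N_0$.
3. The equation $hq=hp$ now gives $e=2p$.
4. The element $y$ fixes $p$ and $x$, hence $s$. By (1), $2s=x$, that is, $2p+7x=0$. Applying $h$ gives $-11p+13x=0$. These two relations have determinant $103$, so $103N_0=0$.
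5. We have $u_1=e_1+a_1=\pm2p+p-2x\in N_0$, and $u_3=-u_1-h^{-1}u_1=hu_1$. As $h$ fixes $u_3$, we get $3u_3=0$. So $u_3=0$ by item 4, and $u_1=u_2=0$.

Thus $3p-2x=0$ or $p+2x=0$. Together with $2p+7x=0$, this gives $25N_0=0$ or $3N_0=0$. In either case $N_0=0$ by item 4.

So $F$ and all the $u_j$ are trivial. Hence $\Gamma$ is a quotient of $\pi_1(B\setminus C)/\langle\!\langle A_1,A_2\rangle\!\rangle$, and Lemma 5.2(b) applies. ∎

**Lemma 5.5.** *The manifold $E'\setminus\Delta$ is not spin.*

*Proof.* A spin structure would restrict to the punctured fibres over $\Pi^\pm$. It would give quadratic refinements $\varphi^\pm$ of the intersection form on $H_1(\Sigma;\mathbb Z_2)$. The gluings force
$$\varphi^\mp(f)=\varphi^\pm(Yf)\ \text{ for all }f,\qquad \varphi^\mp(f)=\varphi^\pm(Hf)\ \text{ if }Hf\cdot\gamma=0 .$$
On $\langle p,x\rangle$ each $\varphi^\pm$ is linear and $H^2$-invariant. So it takes equal values on $a_1,a_2,a_3$. Since these classes sum to zero, $\varphi^\pm$ vanishes on $\langle p,x\rangle$.

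From $H(2q+s)=q$ we get $\varphi^\mp(s)=\varphi^\pm(q)=\varphi^\mp(p)=0$. But then
$$\varphi^-(s)=\varphi^+(x-s)=\varphi^+(x)+\varphi^+(s)+1=1,$$
a contradiction. ∎

*Proof of Proposition 5.1.* By Lemma 5.4 the meridian of $C$ is null-homologous in the complement. So some class pairs to $1$ with $C$, and (T1) makes $C$ symplectic. Thus $X$ is a minimal seed of type $(1,1)$. By Lemma 5.5, $X\setminus C$ is non-spin. ∎

## 6. Proofs of the theorems

Propositions 3.1, 4.1(1) and 5.1 give minimal seeds of type $(0,1)$ and of type $(a,a)$ for every $a\ge1$. For the latter, $\tilde A$ is non-spin. Reversing orientation if necessary, assume $a\le b$.

**The case $n=4k$.** Apply Proposition 2.2 to these seeds. The resulting manifolds have odd intersection form: for type $(0,1)$ the form has rank one, and otherwise the universal cover is non-spin. So they are homeomorphic to $R_{0,1}(n)$ or $R_{a,a}(n)$. They are irreducible, and $\|\cdot\|$ is unbounded on their universal covers. This proves Theorem B.

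By (T3), $\|\cdot\|$ stays unbounded on the covers after any fixed number of blow-ups. This gives all pairs $(a,b)\neq(0,0)$ with $a\le b$.

**The case $n=2r$ with $r$ odd.** For $a\ne b$ this is [BSS, Theorem 1.1]. Let $a=b\ge1$. We first find smooth manifolds $M_j$ homeomorphic to $R_{a,a}(2)$ with $\|\tilde M_j\|\to\infty$.

For $a\ge2$, apply Proposition 4.1(2) to the seed of type $(a-1,a-1)$. Then apply Lemma 2.1 to the free quotient of $X_1$.

For $a=1$ we argue as in [FPS]. Take the seed of Proposition 5.1, with $\kappa,\lambda,y$ as in Section 2. Let $M_j$ be the filling of $A$ along $\kappa+2jy$. Then $\pi_1(M_j)=\mathbb Z_2$, and $\tilde M_j$ is the filling of $\tilde A$ along $\kappa+jm$, where $m$ is the meridian of $C$.

Use the canonical spin$^c$ structure of a form on $X$ for which $C$ is Lagrangian. The extensions to $X$ of its restriction to $\tilde A$ differ by multiples of the Poincaré dual of $[C]$. By (T2), the sum in (T5) for the slope $m$ is $\pm1$. Hence $\|\tilde M_j\|\to\infty$. In both cases the universal cover contains a non-spin $\tilde A$, so the form is odd.

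Finally, take the circle sum of $M_j$ with $S^1\times L(r,1)$ as in [BSS, §2.3]. The result has fundamental group $\mathbb Z_2\times\mathbb Z_r=\mathbb Z_n$ and the same $\chi$ and $\sigma$ as $M_j$. Its unique connected double cover is $\tilde M_j\#L_r$. Its universal cover is therefore non-spin, so it is homeomorphic to $R_{a,a}(n)$. By (T3), the double covers represent infinitely many diffeomorphism types. This proves Theorem A. ∎

## References

[ADK] D. Auroux, S. Donaldson, L. Katzarkov, *Luttinger surgery along Lagrangian tori and non-isotopy for singular symplectic plane curves*, Math. Ann. 326 (2003).

[AP] A. Akhmedov, B. D. Park, *Exotic smooth structures on small 4-manifolds with odd signatures*, Invent. Math. 181 (2010).

[APSY] A. Akhmedov, B. D. Park, S. Sakallı, S.-K. Yeung, *Exotic universal covers and free cyclic actions from the Cartwright–Steger surface*, arXiv:2611.28956.

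[Ba] R. İ. Baykur, *Small exotic 4-manifolds with signature zero*, arXiv:2611.39081.

[BSS] R. İ. Baykur, A. Stipsicz, Z. Szabó, *Smooth structures on four-manifolds with finite cyclic fundamental groups*, arXiv:2406.09007.

[Ch] W. Chen, *Seifert fibered four-manifolds with nonzero Seiberg–Witten invariant*, arXiv:1103.5681.

[D] S. Donaldson, *The orientation of Yang–Mills moduli spaces and 4-manifold topology*, J. Differential Geom. 26 (1987).

[FPS] R. Fintushel, B. D. Park, R. Stern, *Reverse engineering small 4-manifolds*, Algebr. Geom. Topol. 7 (2007).

[FS] R. Fintushel, R. Stern, *Knots, links, and 4-manifolds*, Invent. Math. 134 (1998).

[G] R. Gompf, *A new construction of symplectic manifolds*, Ann. of Math. 142 (1995).

[HaK] M. Hamilton, D. Kotschick, *Minimality and irreducibility of symplectic four-manifolds*, Int. Math. Res. Not. (2006).

[HK] I. Hambleton, M. Kreck, *Cancellation, elliptic surfaces and the topology of certain four-manifolds*, J. Reine Angew. Math. 444 (1993).

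[HL] C.-I. Ho, T.-J. Li, *Luttinger surgery and Kodaira dimension*, Asian J. Math. 16 (2012).

[HNP] R. Harris, P. Naylor, B. D. Park, *Exotic definite four-manifolds with non-cyclic fundamental group*, arXiv:2406.06413.

[KMT] D. Kotschick, J. Morgan, C. Taubes, *Four-manifolds without symplectic structures but with nontrivial Seiberg–Witten invariants*, Math. Res. Lett. 2 (1995).

[LLP] A. Levine, T. Lidman, L. Piccirillo, *New constructions and invariants of closed exotic 4-manifolds*, arXiv:2307.08130.

[LT] R. Ladu, S. Tagliente, *On smooth structures over 4-manifolds with fundamental group of even order*, arXiv:2603.29794.

[MMS] J. Morgan, T. Mrowka, Z. Szabó, *Product formulas along $T^3$ for Seiberg–Witten invariants*, Math. Res. Lett. 4 (1997).

[SS] A. Stipsicz, Z. Szabó, *Definite four-manifolds with exotic smooth structures*, J. Reine Angew. Math. (2024).

[Ta1] C. Taubes, *The Seiberg–Witten invariants and symplectic forms*, Math. Res. Lett. 1 (1994); *More constraints on symplectic forms from Seiberg–Witten invariants*, Math. Res. Lett. 2 (1995).

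[Ta2] C. Taubes, *The Seiberg–Witten invariants and 4-manifolds with essential tori*, Geom. Topol. 5 (2001).

[To] R. Torres, *Geography and botany of irreducible non-spin symplectic 4-manifolds with abelian fundamental group*, arXiv:0903.5503.

[U] M. Usher, *Minimality and symplectic sums*, Int. Math. Res. Not. (2006).
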